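\documentclass{article}
\usepackage[left=3.4cm,right=3.4cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}[section]

\title{A short proof of the mesoscopic central limit theorem\\ for unitary invariant ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Lambert's theorem that mesoscopic linear statistics of unitary invariant ensembles are asymptotically Gaussian. It covers every real-analytic confining potential, every bulk point, every mesoscopic scale and every compactly supported $C^1$ test function. The starting point is that, in any orthogonal polynomial ensemble, the variance of $\sum_k(\lambda_k-z)^{-1}$ is the squared norm of an operator of rank one, and is therefore at most $(2\Im z)^{-2}$. Given this bound, one integration by parts yields both the local density and the Gaussian limit. We use no asymptotics of orthogonal polynomials, no cumulants and no rigidity estimates. The argument also applies to $C^2$ potentials.
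\end{abstract}

\section{Introduction and results}

Let $\omega>0$ be a weight on $\R$ with finite moments. The associated {\bf orthogonal polynomial ensemble} of size $N$ is the random vector $(\lambda_1,\dots,\lambda_N)$ with density
\begin{equation}\label{density}
\mathcal{F}_N(\lambda)=\frac1{Z_N}\prod_{j<k}(\lambda_j-\lambda_k)^2\prod_{k=1}^N\omega(\lambda_k)\ .
\end{equation}
For $\omega=e^{-NV}$, this is the law of the eigenvalues of an $N\times N$ Hermitian matrix with distribution proportional to $e^{-N\tr V(H)}dH$. Suppose that $V\in C^2(\R)$ and
\begin{equation}\label{potential}
\lim_{|x|\to\infty}\frac{V(x)}{\log(1+x^2)}=+\infty\ .
\end{equation}
By the classical law of large numbers, see e.g.~\cite[section~2]{PS08}, there is a compactly supported probability density $\varrho_V$ such that, for every bounded continuous function $g$,
\begin{equation}\label{LLN}
\lim_{N\to\infty}\frac1N\,\E\sum_{k=1}^N g(\lambda_k)=\int g(x)\varrho_V(x)dx\ .
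\end{equation}
The {\bf bulk} $J_V$ is the set of points where $\varrho_V$ is positive and continuous. The purpose of this note is to give a simple proof of the following result, which is theorem~1.1 of \cite{Lambert}. The subscript in $C_0$ and $C^1_0$ indicates compact support.

\begin{theorem}[Lambert]\label{thm:CLT}
Let $\omega=e^{-NV}$, where $V:\R\to\R$ is real-analytic and satisfies \eqref{potential}. Fix $x_0\in J_V$, $0<\alpha<1$ and a real-valued $f\in C^1_0(\R)$. As $N\to\infty$,
\begin{equation*}
\sum_{k=1}^N f\big(N^\alpha(\lambda_k-x_0)\big)-\E\sum_{k=1}^N f\big(N^\alpha(\lambda_k-x_0)\big)\ \Rightarrow\ \mathcal{N}\big(0,\|f\|^2_{H^{1/2}}\big)\ .
\end{equation*}
\end{theorem}

\begin{proof} Section~\ref{sect:CLT}. \end{proof}

Here, with $\hat f(u)=\int f(x)e^{-2\pi iux}dx$,
\begin{equation*}
\|f\|_{H^{1/2}}^2=\int_\R|u|\,|\hat f(u)|^2du=\frac1{4\pi^2}\iint_{\R^2}\Big|\frac{f(x)-f(y)}{x-y}\Big|^2dxdy\ .
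\end{equation*}
The support of $\varrho_V$ may have several components, and the potential may be critical.

\medskip

The proof in \cite{Lambert} has two parts. The Riemann--Hilbert analysis of Deift et al.~\cite{DKMVZ} provides sine-kernel asymptotics at mesoscopic scales. A general criterion, based on Soshnikov's cumulant identities \cite{Soshnikov}, then turns such asymptotics into a CLT. We bypass both parts; in particular, we neither use nor reprove that criterion.

Other methods are known. Breuer and Duits \cite{BD} treat fixed weights whose recurrence coefficients converge at a polynomial rate, by comparing cumulants through the Jacobi matrix. For general $\beta$-ensembles, Bekerman and Lodhia \cite{BL} combine loop equations with eigenvalue rigidity in the one-cut, non-critical case. Peilen \cite{Peilen} handles non-critical multi-cut potentials by transport and an induction on scales for the local energy. Dworaczek Guera, Lambert and Peilen \cite{DLP} treat small $\beta$ in the one-cut case, using a local law and Stein's method. These three papers need smoother test functions, and each rests on a substantial concentration estimate at small scales. Such estimates can be extracted from loop equations of high order, as shown by Bourgade, Mody and Pain \cite{BMP}; see also \cite{BH}.

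Our observation is that, for the density \eqref{density}, the required concentration follows from a few lines of linear algebra and holds for every weight. For a complex random variable $Y$, set $Y^\circ=Y-\E Y$ and $\Var Y=\E|Y^\circ|^2$. We also write
\begin{equation*}
r_z(x)=\frac1{x-z}\qquad\text{and}\qquad\|g\|_*=\sup_{x\in\R}\,(1+x^2)|g(x)|\ .
\end{equation*}

\begin{theorem}\label{thm:variance}
In every orthogonal polynomial ensemble, for all $N\ge1$ and $\Im z>0$,
\begin{equation}\label{var1}
\Var\sum_{k=1}^N r_z(\lambda_k)\le\frac1{4(\Im z)^2}\ .
\end{equation}
Consequently, if $g:\R\to\C$ is $C^1$ and tends to $0$ at $\pm\infty$, then
\begin{equation}\label{var2}
\Var\sum_{k=1}^N g(\lambda_k)\le\|g'\|_*^2\ .
\end{equation}
\end{theorem}

\begin{proof} Section~\ref{sect:variance}. \end{proof}

The right-hand side of \eqref{var1} equals $\|r_z\|_{H^{1/2}}^2$, so the bound already has the size of the fluctuations that we want to identify. It makes the error terms in the loop equation negligible at all mesoscopic scales at once. The remaining argument is local: there is no integral operator to invert on the support of $\varrho_V$, so the shape of this support plays no role.

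The rank-one property behind \eqref{var1} is a form of the Christoffel--Darboux formula, whose use for variance estimates is standard \cite{PS97,PS08,Hardy}. We have not found the weight-independent inequality \eqref{var1} in the literature. The other ideas are borrowed. Proving a CLT through the loop equation is Johansson's method \cite{Johansson}. Pastur and Shcherbina \cite{PS97,PS08} combined variance bounds with the quadratic equation for the Stieltjes transform in order to control the density. The passage from resolvents to $C^1$ functions, through a weighted Lipschitz norm and Poisson kernels, is due to Breuer and Duits \cite{BD}. The differential equation for the characteristic function is used as in \cite{LP,LS}.

\medskip

Section~\ref{sect:variance} contains the proof of theorem~\ref{thm:variance}. In section~\ref{sect:UIE}, we derive the loop equation and apply it twice, first to find the local density and then to prove theorem~\ref{thm:CLT}. A standard tail bound is proved in the appendix. The only facts from random matrix theory that we quote are \eqref{density}, the formula for the first two correlation functions, and the limit \eqref{LLN} which defines $\varrho_V$.

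\section{Proof of theorem~\ref{thm:variance}}\label{sect:variance}

Let $P$ be the orthogonal projection of $L^2(\R)$ onto $\{p\sqrt\omega:\ p\text{ a polynomial},\ \deg p<N\}$, and let $K$ be its real symmetric kernel. The first two correlation functions of \eqref{density} are $K(x,x)$ and $K(x,x)K(y,y)-K(x,y)^2$; see \cite[chapter~5]{Deift}. For a bounded function $g$, viewed also as a multiplication operator, this gives
\begin{equation*}
\Var\sum_k g(\lambda_k)=\int|g(x)|^2K(x,x)dx-\iint g(x)\overline{g(y)}K(x,y)^2dxdy=\|gP\|_{\HS}^2-\|PgP\|_{\HS}^2\ ,
\end{equation*}
where $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. Since $P$ is an orthogonal projection, we obtain the two usual expressions
\begin{equation}\label{HS}
\Var\sum_k g(\lambda_k)=\|(1-P)gP\|_{\HS}^2=\frac12\iint|g(x)-g(y)|^2K(x,y)^2dxdy\ .
\end{equation}

If $\deg p<N$ and $p(z)=0$, then $r_zp$ is again a polynomial of degree less than $N$. Hence $(1-P)r_z$ vanishes on a hyperplane of the range of $P$. It follows that $(1-P)r_zP$ has rank at most one, so that its Hilbert--Schmidt norm equals its operator norm. This operator is unchanged when a constant is subtracted from $r_z$. Therefore
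\begin{equation*}
\|(1-P)r_zP\|_{\HS}\le\sup_{x\in\R}\Big|\frac1{x-z}-\frac i{2\Im z}\Big|=\frac1{2\Im z}\sup_{x\in\R}\Big|\frac{x-\bar z}{x-z}\Big|=\frac1{2\Im z}\ ,
\end{equation*}
which is \eqref{var1}.

For \eqref{var2}, note that $\theta\mapsto g(\tan\theta)$ extends to a $\pi$-periodic function on $\R$ with Lipschitz constant $\|g'\|_*$. Thus, if $x=\tan\theta$ and $y=\tan\theta'$,
\begin{equation*}
|g(x)-g(y)|\le\frac\pi2\|g'\|_*\,|\sin(\theta-\theta')|=\frac\pi2\|g'\|_*\,|r_i(x)-r_i(y)|\ .
\end{equation*}
By the last expression in \eqref{HS} and by \eqref{var1} with $z=i$, the variance is at most $\frac{\pi^2}{16}\|g'\|_*^2$. \qed

\section{Unitary invariant ensembles}\label{sect:UIE}

From now on $\omega=e^{-NV}$, with $V$ as in theorem~\ref{thm:CLT}. After a translation we may take $x_0=0$. We set
\begin{equation*}
\varrho=\varrho_V(0)>0\ ,\qquad\epsilon=N^{-\alpha}\ ,\qquad\Xi g=\sum_{k=1}^N g(\lambda_k/\epsilon)\ .
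\end{equation*}
The points $\lambda_k/\epsilon$ also form an orthogonal polynomial ensemble, so theorem~\ref{thm:variance} applies to $\Xi$.

\subsection{The loop equation}

By lemma~\ref{thm:tail}, there is $R\ge2$ such that all eigenvalues lie in $[-R,R]$ with probability $1-O(2^{-N})$. Fix a real function $\chi\in C_0^\infty(\R)$ equal to $1$ on $[-R,R]$. Choose $0<c\le1$ so that $V$ is holomorphic in the disc $|z|<2c$, and define for $|z|\le c$,
\begin{equation*}
q_z(x)=\frac{\chi(x)V'(x)-V'(z)}{x-z}\ .
\end{equation*}
The singularity at $x=z$ is removable, so $q_z(x)$ is smooth in $(x,z)$. Moreover, it equals $-V'(z)/(x-z)$ for large $|x|$. Hence $q_0$ is real, bounded and continuous, and
\begin{equation}\label{q}
\|q_z-q_0\|_\infty\le C|z|\ ,\qquad\|q_z'\|_*\le C\ .
\end{equation}
For $\Im z>0$, let $S=S(z)=\sum_k r_z(\lambda_k)$ and $T=T(z)=\sum_k q_z(\lambda_k)$. By theorem~\ref{thm:variance},
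\begin{equation}\label{ST}
\Var S\le(2\Im z)^{-2}\ ,\qquad\Var T\le C^2\ .
\end{equation}

\begin{lemma}\label{thm:loop}
Let $F\in C^1(\R^N)$ have bounded gradient and satisfy $|F|\le2$. Uniformly in $F$ and in $|z|\le c$ with $\Im z\ge1/N$,
\begin{equation}\label{loop}
\E\Big[F\,\big(S^2+NV'(z)S+NT\big)\Big]=\E\sum_{k=1}^N\frac{\chi(\lambda_k)}{\lambda_k-z}\,\partial_kF+O(N^42^{-N})\ .
\end{equation}
\end{lemma}

\begin{proof}
Let $h=\chi r_z$. Since $h$ has compact support, $\sum_k\int\partial_k\big(h(\lambda_k)F\mathcal{F}_N\big)d\lambda=0$. By \eqref{density}, this reads
\begin{equation*}
\E\bigg[F\,\bigg(N\sum_k h(\lambda_k)V'(\lambda_k)-\sum_{j,k}\frac{h(\lambda_j)-h(\lambda_k)}{\lambda_j-\lambda_k}\bigg)\bigg]=\E\sum_k h(\lambda_k)\partial_kF\ ,
\end{equation*}
where the terms with $j=k$ stand for $h'(\lambda_k)$. The first sum is $V'(z)S+T$. If all eigenvalues lie in $[-R,R]$, the double sum is $-S^2$, because $r_z(x)-r_z(y)=-(x-y)r_z(x)r_z(y)$. On the complementary event, which has probability $O(2^{-N})$, both the double sum and $S^2$ are $O(N^4)$.
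\end{proof}

\subsection{The local density}

We first apply \eqref{loop} with $F=1$. Let
\begin{equation*}
m_N(z)=\frac1N\,\E S(z)+\frac{V'(z)}2\ .
\end{equation*}

\begin{proposition}\label{thm:local}
As $N\to\infty$, $m_N(\epsilon w)\to i\pi\varrho$ uniformly for $w$ in compact subsets of the upper half-plane.
\end{proposition}

\begin{proof}
Take $F=1$ in \eqref{loop}, divide by $N^2$ and complete the square. By \eqref{ST},
\begin{equation*}
m_N(z)^2=\frac{V'(z)^2}4-\frac{\E T}N+O\big((N\Im z)^{-2}\big)\ .
\end{equation*}
Let $Q=V'(0)^2/4-\int q_0\varrho_V$, which is a real number. By \eqref{q} and by \eqref{LLN} applied to $q_0$,
\begin{equation}\label{quadratic}
m_N(z)^2=Q+O(|z|)+O\big((N\Im z)^{-2}\big)+o(1)\ ,
\end{equation}
where $o(1)$ tends to $0$ as $N\to\infty$, uniformly in $z$.

To identify $Q$, fix $z=i\eta$ with $0<\eta\le c$. By \eqref{LLN}, $m_N(i\eta)$ converges to $m(i\eta)=\int r_{i\eta}\varrho_V+V'(i\eta)/2$, so that $m(i\eta)^2=Q+O(\eta)$. Now let $\eta\to0$. Since $\varrho_V$ is continuous at $0$, we have $\Im m(i\eta)\to\pi\varrho>0$. Since $Q$ is real, $\Re m(i\eta)\Im m(i\eta)\to0$. Hence $m(i\eta)\to i\pi\varrho$ and $Q=-\pi^2\varrho^2$.

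Next take $z=\epsilon w$. As $\epsilon\to0$ and $N\epsilon\to\infty$, formula \eqref{quadratic} gives $m_N(\epsilon w)^2\to-\pi^2\varrho^2$ uniformly on compact sets. Finally, $\Im S>0$ implies $\Im m_N(\epsilon w)\ge-O(\epsilon)$, which excludes the root $-i\pi\varrho$.
\end{proof}

To pass from resolvents to other test functions, we use Poisson smoothing. For $g\in C_0(\R)$, possibly complex-valued, and $\delta>0$, let
\begin{equation}\label{Poisson}
g_\delta(x)=\frac1\pi\int g(s)\Im r_{s+i\delta}(x)\,ds=\frac1\pi\int\frac{\delta\,g(s)}{(x-s)^2+\delta^2}\,ds\ .
\end{equation}
As $\delta\to0$, $g_\delta\to g$ uniformly. If $g$ is supported in $[-L,L]$, we also have $|g_\delta(x)|\le2\delta\|g\|_{L^1}/x^2$ for $|x|\ge2L$. Consequently,
\begin{equation}\label{approx}
\lim_{\delta\to0}\|g-g_\delta\|_*=0\ .
\end{equation}

\begin{lemma}\label{thm:LLN}
For every $g\in C_0(\R)$, $\ (N\epsilon)^{-1}\Xi g\to\varrho\int g$ in $L^1(\mathbb{P})$ as $N\to\infty$.
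\end{lemma}

\begin{proof}
We have $\Xi r_w=\epsilon S(\epsilon w)$. By proposition~\ref{thm:local} and \eqref{ST}, $(N\epsilon)^{-1}\Xi(\Im r_w)\to\pi\varrho$ in $L^1(\mathbb{P})$, locally uniformly in $w$. By \eqref{Poisson}, it follows that $(N\epsilon)^{-1}\Xi g_\delta\to\varrho\int g$ in $L^1(\mathbb{P})$ for each $\delta>0$. Moreover $|g-g_\delta|\le\|g-g_\delta\|_*\Im r_i$, so that
\begin{equation*}
\limsup_{N\to\infty}\ (N\epsilon)^{-1}\E|\Xi(g-g_\delta)|\le\pi\varrho\,\|g-g_\delta\|_*\ .
\end{equation*}
By \eqref{approx}, this tends to $0$ with $\delta$.
\end{proof}

\subsection{Proof of theorem~\ref{thm:CLT}}\label{sect:CLT}

Let $X=(\Xi f)^\circ$, $\varphi_N(t)=\E e^{itX}$ and $\sigma^2=\|f\|_{H^{1/2}}^2$. We will show that $\varphi_N'(t)+\sigma^2t\varphi_N(t)\to0$.

Fix $t\in\R$ and $w$ with $\Im w>0$. We apply \eqref{loop} with $z=\epsilon w$ and $F=e^{itX}-\varphi_N(t)$. Up to a deterministic term, which does not contribute because $\E F=0$, the expression $S^2+NV'(z)S+NT$ equals
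\begin{equation*}
2Nm_N(z)S^\circ+(S^\circ)^2+NT^\circ\ .
\end{equation*}
Multiply \eqref{loop} by $\epsilon/N$. By \eqref{ST}, the terms $(S^\circ)^2$ and $NT^\circ$ then contribute $O(1/(N\epsilon))$ and $O(\epsilon)$ respectively. On the right-hand side, $\partial_kF=it\epsilon^{-1}f'(\lambda_k/\epsilon)e^{itX}$, and $\chi=1$ on the support of $f(\cdot/\epsilon)$ when $N$ is large. We obtain
\begin{equation*}
2m_N(\epsilon w)\,\E\big[e^{itX}(\Xi r_w)^\circ\big]=it\,\E\Big[e^{itX}\,\frac{\Xi(f'r_w)}{N\epsilon}\Big]+o(1)\ .
\end{equation*}
By proposition~\ref{thm:local} and lemma~\ref{thm:LLN}, the density $\varrho$ cancels and
\begin{equation}\label{Stein1}
\E\big[e^{itX}(\Xi r_w)^\circ\big]=it\varphi_N(t)\,\Gamma(w)+o(1)\ ,
\end{equation}
where
\begin{equation*}
\Gamma(w)=\frac1{2\pi i}\int\frac{f'(x)}{x-w}\,dx=2\pi i\int_0^\infty u\hat f(u)e^{2\pi iuw}du\ .
\end{equation*}
The second expression follows from $r_w(x)=2\pi i\int_0^\infty e^{-2\pi iu(x-w)}du$.

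Replacing $t$ by $-t$ in \eqref{Stein1} and conjugating gives the same relation for $\overline{r_w}$ and $\overline{\Gamma(w)}$. Hence it also holds for $\Im r_w$ and $\Im\Gamma(w)$. Put $w=s+i\delta$ and integrate against $f(s)ds/\pi$. By \eqref{var1}, the errors are bounded uniformly in $s$ and $N$, so dominated convergence and \eqref{Poisson} give
\begin{equation}\label{Stein2}
\E\big[e^{itX}(\Xi f_\delta)^\circ\big]=it\varphi_N(t)\,\sigma_\delta^2+o(1)\ ,
\end{equation}
where
\begin{equation*}
\sigma_\delta^2=\frac1\pi\Im\int f(s)\Gamma(s+i\delta)\,ds=2\int_0^\infty u|\hat f(u)|^2e^{-2\pi\delta u}du\ \underset{\delta\to0}{\longrightarrow}\ \sigma^2\ .
\end{equation*}

Now $\varphi_N'(t)=i\E[Xe^{itX}]$ and $(f_\delta)'=(f')_\delta$. We combine \eqref{Stein2} with \eqref{var2}, applied to $\Xi(f-f_\delta)$, to get
\begin{equation*}
\limsup_{N\to\infty}\big|\varphi_N'(t)+\sigma^2t\varphi_N(t)\big|\le\|f'-(f')_\delta\|_*+|t|\,|\sigma^2-\sigma_\delta^2|\ .
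\end{equation*}
By \eqref{approx}, the right-hand side tends to $0$ with $\delta$, so the left-hand side vanishes for every $t$. Since $|\varphi_N'|\le\|f'\|_*$ by \eqref{var2}, dominated convergence yields
\begin{equation*}
e^{\sigma^2t^2/2}\varphi_N(t)-1=\int_0^te^{\sigma^2s^2/2}\big(\varphi_N'(s)+\sigma^2s\varphi_N(s)\big)ds\ \longrightarrow\ 0\ .
\end{equation*}
Thus $\varphi_N(t)\to e^{-\sigma^2t^2/2}$ for all $t\in\R$, and $X\Rightarrow\mathcal{N}(0,\sigma^2)$. \qed

\begin{remark}
The proof applies to any scale with $\epsilon\to0$ and $N\epsilon\to\infty$. It also applies to any $V\in C^2(\R)$ satisfying \eqref{potential}. In that case, replace $V'(z)$ throughout by $a(z)=V'(0)+V''(0)z$. Instead of \eqref{q}, all that the argument needs is
\begin{equation*}
\|q_z-q_0\|_\infty\to0\qquad\text{and}\qquad|z|\,\|q_z'\|_*\to0
\end{equation*}
as $z\to0$ in a sector $\Im z\ge\kappa|z|$, $\kappa>0$. To check this, let $D=\chi V'-a$. Then $q_z=V''(0)+Dr_z$ and
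\begin{equation*}
q_z(x)-q_0(x)=\frac z{x-z}\,\frac{D(x)}x\ ,\qquad zq_z'(x)=\frac z{x-z}\Big(D'(x)-\frac{D(x)}x\,\frac x{x-z}\Big)\ .
\end{equation*}
The functions $D'(x)$ and $D(x)/x$ are bounded and tend to $0$ as $x\to0$. In the sector, $z/(x-z)$ and $x/(x-z)$ are bounded, and the first tends to $0$ uniformly for $x$ outside any neighborhood of $0$. So both expressions tend to $0$ uniformly in $x$. The weight $1+x^2$ is harmless, since $q_z'(x)=a(z)/(x-z)^2$ outside the support of $\chi$.
\end{remark}

\appendix
\section{Tail estimate for the eigenvalues}

The following bound is well known, see e.g.~\cite[section~2]{PS08}. We include a proof for completeness.

\begin{lemma}\label{thm:tail}
Let $\omega=e^{-NV}$, where $V$ is continuous and satisfies \eqref{potential}. There exists $R\ge2$ such that $\mathbb{P}\big(\max_k|\lambda_k|>R\big)=O(2^{-N})$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $K(x,x)$ is the maximum of $|p(x)|^2e^{-NV(x)}$ over the polynomials with $\deg p<N$ and $\int|p|^2e^{-NV}=1$. Any such polynomial satisfies $\int_{-1}^1|p|^2\le e^{NA}$, where $A=\max_{[-1,1]}V$. Laplace's formula for the Legendre polynomials,
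\begin{equation*}
L_k(x)=\frac1\pi\int_0^\pi\big(x+\sqrt{x^2-1}\cos\theta\big)^kd\theta\ ,
\end{equation*}
gives $|L_k(x)|\le|2x|^k$ for $|x|\ge1$. Expanding $p$ in this basis, we find for $|x|\ge1$,
\begin{equation*}
|p(x)|^2\le e^{NA}\sum_{k<N}\big(k+\tfrac12\big)L_k(x)^2\le N^2e^{NA}|2x|^{2N}\ .
\end{equation*}
Choose $R\ge2$ so that $V(x)\ge A+2\log(2x^2)$ for $|x|\ge R$. Then $K(x,x)\le N^2|x|^{-2N}$ for $|x|\ge R$, and the probability in question is at most $\int_{|x|>R}K(x,x)dx\le4N4^{-N}$.
\end{proof}

\end{document}
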